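\documentclass{article}
\usepackage{geometry,amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\per}{\mathrm{per}}
\newcommand{\Cov}{\operatorname{Cov}}

\title{Disordered flat surfaces and preroughening in restricted solid-on-solid models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Den Nijs and Rommelse predicted that a repulsion between parallel steps can put a crystal surface in a disordered flat phase, in which steps proliferate while the surface stays flat with a half-filled top layer. They also predicted that this phase is entered through a preroughening transition, at which the step free energy vanishes. We prove both statements for the restricted solid-on-solid model on the Lieb lattice with hard-core repulsion. Thus the facet of this model shrinks to zero upon heating and later reappears. For the original square-lattice model, at all non-negative couplings, we prove that a faceted surface has integer or half-integer mean height and cannot pass from one to the other unless the step free energy vanishes. Existence of the disordered flat phase on the square lattice, and divergence of the height variance at the transition, are not proved here. The proofs combine cluster swapping, an iterated reflection principle and reflection positivity.
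\end{abstract}

\section{Introduction}

This paper has two aims. The first is to establish a phenomenon predicted by Rommelse and den Nijs \cite{RdN,dNR}. In the classical picture, a crystal surface is flat at low temperature and loses its facet for good at the roughening transition. They argued that if steps of the same sign repel then another phase intervenes. In this \emph{disordered flat phase} the positions of the steps are disordered, but up-steps and down-steps alternate, so that the surface is flat and its mean height is a half-integer. At the \emph{preroughening} transition between the two flat phases the step free energy should vanish. The prediction is supported by renormalization arguments and numerical work, e.g., \cite{dNR,BK,PST}. We prove it for a restricted solid-on-solid model on the Lieb lattice.

The second aim is to restrict the form which such a transition can take. In related models, preroughening is predicted to become first order \cite{PT}, or to split into two transitions enclosing a phase with continuously varying mean height \cite{PW}. In the square-lattice model of \cite{RdN,dNR} with non-negative couplings, we exclude faceted phases of the latter kind, as well as any transition at which the step free energy stays positive.

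There is a large rigorous literature on ordinary roughening, going back to Fr\"ohlich and Spencer \cite{FS}. For classes of nearest-neighbor models, Sheffield \cite{She} relates facets to smooth phases, Lammers \cite{Lam} proves a dichotomy between exponential decay and logarithmic variance, and Durand and Lammers \cite{DL} identify the step free energy of the XY height function with the mass of the XY model. Flatness produced by entropy alone was proved by Peled \cite{Pel} for Lipschitz functions in high dimensions and on thickened planes. The closest rigorous analogue of preroughening that we know is the self-dual transition of the Ashkin--Teller model, viewed through its six-vertex height function; see Glazman--Peled \cite{GP} and Aoun--Dober--Glazman \cite{ADG}. There the two phases are exchanged by a duality, which locates the transition. We use no duality. The transition is instead forced by a change in the sign of an average of $e^{2\pi i\bar h}$, with $\bar h$ the mean height, in the spirit of Tasaki's index for quantum spin chains \cite{Tas}.

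\subsection{The model}

Let $G$ be either the square lattice $\Z^2$ or the \emph{Lieb lattice}, obtained from $\Z^2$ by placing a vertex at the midpoint of every edge. In both cases the faces are the unit squares. A \emph{height function} is an integer-valued function $h$ on the vertices with $|h_u-h_v|\le1$ for adjacent $u,v$. A \emph{step} is an edge whose endpoints have different heights. The formal energy is
\begin{equation}\label{eq:energy}
K\cdot\#\{\text{steps}\}+L\cdot\#\{\text{faces on which $h$ takes at least three values}\}.
\end{equation}
On the square lattice the second term counts the next-nearest neighbors whose heights differ by $2$, and \eqref{eq:energy} is the model of \cite{RdN,dNR}. There we allow all parameters $s=(K,L)\in[0,\infty]^2$. On the Lieb lattice we take $K\in[0,\infty]$ and $L=\infty$, and consider only height functions with at most two values on each face.

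Give a face $Q$ the weight $W_Q(h):=e^{-Kj/2}$, where $j$ is the number of steps on $Q$, multiplied by $e^{-L}$ if $h$ takes at least three values on $Q$ (with $\infty\cdot0:=0$). For a height function on $\Lambda_m:=[0,m]^2$ set $W(h):=\prod_{Q\subseteq\Lambda_m}W_Q(h)$. Let $\P_m:=W/Z_m$ be the corresponding probability measure on height functions modulo additive constants, and $\E_m$ its expectation.

For $N\ge4$ a power of $2$, let $\P_N^\per$ be the probability measure proportional to $\prod_QW_Q$ on the \emph{gradient fields} of the torus of side $N$. These are the antisymmetric $\{-1,0,1\}$-valued functions on directed edges which sum to zero around every face. A local limit of such measures is a law on height functions on $G$ modulo constants.

Define the total tilt of $h$ on $\Lambda_m$, and the associated pressure, by
\[
T(h):=\frac12\sum_{i=0}^{m-1}\big(h_{(i,m)}-h_{(i,0)}+h_{(i+1,m)}-h_{(i+1,0)}\big),\qquad
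p_s(\lambda):=\lim_{m\to\infty}\frac1{m^2}\log\sum_hW(h)e^{\lambda T(h)}.
\]
The summand is a product over faces, so by subadditivity the limit exists and equals the infimum over $m$. The function $p_s$ is even and convex, and its graph describes the profile of the equilibrium crystal. The \emph{step free energy} is the half-width of the flat part of this profile,
\[
\tau(s):=\sup\{\lambda\ge0:p_s(\lambda)=p_s(0)\}.
\]
The surface is \emph{faceted} when $\tau(s)>0$.

Write $B(v,r)$ for the $\ell^\infty$-ball of radius $r$ around $v$, and $\bar h_r$ for the average of $h$ over the vertices of $\Lambda_r$. As heights are integers, $e^{2\pi i\bar h_r}$ depends only on the gradient of $h$.

\begin{definition}\label{def:flat}
The model is \emph{flat with offset} $\alpha\in[0,1)$ if $\P_N^\per$ converges to a measure $\mu$ with the following properties, for some $C,c>0$.
\begin{enumerate}
\item[(F1)] $\mu\big((h_u-h_v)^2\big)\le C$ for all vertices $u,v$.
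\item[(F2)] $|\Cov_\mu(X,Y)|\le Ce^{-cr}$ whenever $|X|,|Y|\le1$, $X$ depends on the gradient in $B(v,r)$ and $Y$ depends on the gradient outside $B(v,2r)$.
\item[(F3)] $\mu(e^{2\pi i\bar h_r})\to e^{2\pi i\alpha}$ as $r\to\infty$.
\end{enumerate}
It is \emph{disordered flat} if it is flat with offset $\frac12$ and
\begin{equation}\label{eq:parity}
\mu\big((-1)^{h_u-h_v}\big)\to0\quad\text{as }|u-v|\to\infty.
\end{equation}
\end{definition}

By \eqref{eq:parity}, the number of steps on a long path has an asymptotically uniform parity. By (F1), these steps nevertheless cancel up to a bounded amount.

\subsection{The disordered flat phase and preroughening}

Our main result concerns the Lieb lattice, where $K$ plays the role of the inverse temperature.

\begin{theorem}\label{thm:main}
For the model on the Lieb lattice there are $0<K_1\le K_2<\infty$ such that:
\begin{enumerate}
\item[(i)] For $K>K_2$ we have $\tau>0$ and the model is flat with offset $0$.
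\item[(ii)] For $0\le K<K_1$ we have $\tau>0$ and the model is disordered flat.
\item[(iii)] At $K_1$ and at $K_2$ the function $\tau$ vanishes and is continuous.
\end{enumerate}
\end{theorem}

In particular, the step free energy is not monotone in the temperature, although \eqref{eq:energy} is a sum of even convex functions of height differences.

\subsection{Faceted phases}

The next theorem supplies the transition in Theorem~\ref{thm:main}. It holds on both lattices and has no smallness assumption.

\begin{theorem}\label{thm:facet}
On either lattice, $\tau$ is upper semicontinuous and the set $\{\tau>0\}$ is open. At every point of this set the model is either flat with offset $0$ or disordered flat, and the offset is locally constant on the set. Consequently, every continuous path of parameters joining faceted points with different offsets contains a zero of $\tau$.
\end{theorem}

The tools are set up in Sections~\ref{sec:swap} and~\ref{sec:RP}. Theorem~\ref{thm:facet} is proved in Section~\ref{sec:facet} and Theorem~\ref{thm:main} in Section~\ref{sec:DOF}. Section~\ref{sec:discussion} lists the parts of the prediction that we leave open. Unless stated otherwise, $C,c$ denote positive absolute constants which may change from line to line.

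\section{Cluster swapping and a reflection principle}\label{sec:swap}

We work with a pair of height functions $(f,g)$ on a box, with weight $W(f)W(g)$, and with their difference $D:=f-g$. We first recall Sheffield's cluster swapping \cite[Chapter 8]{She}; see also van den Berg \cite{vdB} and the general framework of Cohen-Alloro and Peled \cite[Section 2]{CP}. We then show that the clusters have a planar structure, even though the interaction graph is not planar.

\medskip
{\bf Swapping.} A \emph{chord} of a face is a pair of distinct non-adjacent vertices of that face. The weight $W(h)$ is a product, over edges and chords $\{u,v\}$, of factors $e^{-U(h_u-h_v)}$ with $U:\Z\to[0,\infty]$ even and convex. For an edge, $U(0)=0$, $U(\pm1)=K$ (or $K/2$ on the boundary of the box) and $U=\infty$ elsewhere. For a chord, $U(t)=L\max(|t|-1,0)$.

Fix $k\in\Z$. To \emph{swap at level $k$} at a vertex $v$ is to replace $(f_v,g_v)$ by $(g_v+k,f_v-k)$, which replaces $D_v$ by $2k-D_v$. This does not change $\overline\varphi:=\max(f,g+k)$ or $\underline\varphi:=\min(f,g+k)$. Given $\overline\varphi$ and $\underline\varphi$, the pair is encoded by the signs of $D-k$. If $D_u,D_v\ne k$ then the energy of $\{u,v\}$ with opposite signs exceeds its energy with equal signs by
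\[
J_{uv}:=U(\overline\varphi_u-\underline\varphi_v)+U(\underline\varphi_u-\overline\varphi_v)-U(\overline\varphi_u-\overline\varphi_v)-U(\underline\varphi_u-\underline\varphi_v),
\]
which lies in $[0,\infty]$ by convexity. The signs thus form a ferromagnetic Ising model with no external field.

Independently, place a \emph{bond of level $k$} with probability $1-e^{-J_{uv}}$ on each edge and chord whose endpoints have the same non-zero sign. The connected components of the bonds are the \emph{clusters}. As in the Edwards--Sokal coupling \cite{ES},
\begin{equation}\label{eq:swap}
\text{swapping on a union of clusters preserves the joint weight of $(f,g)$ and the bonds.}
\end{equation}

{\bf Planarity.} Let $\T$ be the triangulation obtained from $G$ by adding a vertex in each face $Q$, also denoted $Q$, and joining it to all vertices of the face. Set $D^-=D^+:=D$ on the vertices of $G$, and
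\[
D^-(Q):=\max_{(a,b)}\min\{D_a,D_b,f_a-g_b-1\},\qquad
D^+(Q):=\min_{(a,b)}\max\{D_a,D_b,f_a-g_b+1\},
\]
where $(a,b)$ runs over the chords of $Q$, in both orders.

\begin{lemma}\label{lem:planar}
\begin{enumerate}
\item[(i)] $D^-\le D^+$.
\item[(ii)] Any two vertices of a level-$k$ cluster on which $D>k$ are joined by a path of $\T$ with $D^->k$. Any two vertices of a level-$k$ cluster on which $D<k$ are joined by a path of $\T$ with $D^+<k$.
\item[(iii)] Swapping at level $k$ at all vertices of $Q$ replaces $D^\pm(Q)$ by $2k-D^\mp(Q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), take chords $(a,b)$ and $(a',b')$ of $Q$. We must show that
\[
\min\{D_a,D_b,f_a-g_b-1\}\le\max\{D_{a'},D_{b'},f_{a'}-g_{b'}+1\}.
\]
This is clear if the chords share a vertex. Otherwise it follows from $|f_a-f_{a'}|\le1$ and $|g_b-g_{b'}|\le1$. These hold on the square lattice because the vertices concerned are adjacent, and on the Lieb lattice because $L=\infty$.

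For (ii), note that a chord $\{a,b\}$ has $J_{ab}=0$ unless $\overline\varphi_a-\underline\varphi_b\ge2$ or $\overline\varphi_b-\underline\varphi_a\ge2$, since otherwise all four arguments of $U$ lie in $[-1,1]$. So if a chord of $Q$ with $D_a,D_b>k$ carries a bond then $f_a-g_b\ge k+2$ in one of the two orders, whence $D^-(Q)>k$. We may then replace the chord by the path $a,Q,b$. The case $D<k$ is symmetric.

Part (iii) holds since the swap replaces $f_a-g_b$ by $2k-(f_b-g_a)$.
\end{proof}

Call a path of $\T$ \emph{$k$-high} if $D^+\ge k$ along it, and \emph{$k$-low} if $D^-\le k$ along it.

\medskip
{\bf Unfolding.} The next lemma converts oscillations of $D$ into a tilt. It iterates, for a pair of surfaces, the argument by which the reflection principle for random surfaces is proved in \cite[Section 3]{CP}.

Cut $\Lambda_m$ along horizontal lines of $\Z^2$ into $b\ge2$ closed bands, numbered $0,\dots,b-1$ from below. A \emph{crossing} of a band is a path of $\T$ in the band joining its left and right sides.

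\begin{lemma}\label{lem:unfold}
Let $A$ be a non-empty set of vertices of $G$ in band $0$ and let $\zeta:A\to\{0,-1,-2,\dots\}$. Let $\mathfrak m$ be the measure giving weight $W(f)W(g)$ to each pair with $D=\zeta$ on $A$, pairs being taken modulo a common additive constant. Then
\begin{multline*}
\mathfrak m(\text{each of the bands $1,\dots,b-1$ has a $1$-high and a $0$-low crossing})\\
\le\mathfrak m(\text{band $b-1$ has a $(b-1)$-high crossing}).
\end{multline*}
\end{lemma}

\begin{proof}
For $1\le j\le b-1$ let $\mathcal E_j$ be the event that each band $i\ge j$ has a $j$-high crossing if $i-j$ is even and a $(j-1)$-low crossing if $i-j$ is odd. It suffices to prove that $\mathfrak m(\mathcal E_j)\le\mathfrak m(\mathcal E_{j+1})$ for $j\le b-2$.

Sample the bonds of level $j$, and swap at level $j$ on all clusters which do not meet $A$. By \eqref{eq:swap} this is a weight-preserving involution, and it leaves $D$ unchanged on $A$.

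Suppose that $\mathcal E_j$ occurs. The clusters meeting $A$ have $D<j$. If one of them reached a band $i>j$ then, by Lemma~\ref{lem:planar}(ii), a path with $D^+<j$ would join the bottom and top of band $j$. This is impossible, as the path would meet the $j$-high crossing. Hence all vertices of the bands $i>j$ are swapped. By Lemma~\ref{lem:planar}(iii), their $(j-1)$-low crossings become $(j+1)$-high and their $j$-high crossings become $j$-low. So the image lies in $\mathcal E_{j+1}$.
\end{proof}

\section{Reflection positivity}\label{sec:RP}

In this section all side lengths are powers of $2$. Under $\P_N^\per$, given the gradient along two opposite parallel lines of $\Z^2$, the two halves of the torus are independent and their laws are mirror images. Thus $\P_N^\per$ and its square $(\P_N^\per)^{\otimes2}$ are reflection positive.

Let $R=[0,a]\times[0,b]$. For an event $E$ depending on the gradients in $R$ and for $t\in\Z^2$, let $\theta_tE$ be the copy of $E$ in $R+(at_1,bt_2)$ obtained by successive reflections in the sides of the rectangles. The chessboard estimate (\cite{FILS}; see \cite{BiK} for gradient fields) states that for $a,b\le N/2$, and for either of the two torus measures $\nu$ above,
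\begin{equation}\label{eq:chess}
\nu\Big(\bigcap_{t\in S}\theta_tE_t\Big)\le\prod_{t\in S}\nu\Big(\bigcap_{t'}\theta_{t'}E_t\Big)^{ab/N^2}.
\end{equation}
Here $S$ indexes distinct rectangles and $t'$ runs over all rectangles of the torus.

Put $\Gamma:=3^8$, so that there are at most $\Gamma^m$ gradient configurations on the boundary of $\Lambda_m$. One of them carries weight at least $\Gamma^{-m}Z_m$. Reflecting it around the torus shows that the partition function of $\P_N^\per$ is at least $(\Gamma^{-m}Z_m)^{N^2/m^2}$ when $N\ge2m$. Hence, by \eqref{eq:chess}, for distinct squares of the tiling by translates of $\Lambda_m$ and gradient fields $\eta_i$ on them,
\begin{equation}\label{eq:product}
\P_N^\per(\text{the gradient on the $i$th square is $\eta_i$ for all $i$})\le\prod_i\Gamma^m\,\P_m(\eta_i).
\end{equation}

Let $\mathcal G(s)$ be the set of all local limits of measures $\P^\per_{N_j}$ with $N_j\to\infty$ and with parameters $s_j\to s$. It is non-empty. Each $\mu\in\mathcal G(s)$ is reflection positive, is invariant under the symmetries of $\Z^2$ and under $h\mapsto-h$, and satisfies \eqref{eq:product}. It also has the Gibbs property: given the heights outside the interior of a box, the heights inside have law proportional to $W$. By a diagonal argument,
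\begin{equation}\label{eq:closed}
\text{if $s_j\to s$, $\mu_j\in\mathcal G(s_j)$ and $\mu_j\to\mu$ then $\mu\in\mathcal G(s)$.}
\end{equation}

We need a chessboard estimate for a product of two possibly different limits (see Hadas--Peled \cite{HP} for a related infinite-volume estimate). For an event $E$ on pairs of gradient fields in $R$ and for $m\ge2\max(a,b)$, define
\[
\|E\|_m:=\Big(\Gamma^{2m}\,\P_m^{\otimes2}\big(\theta_tE\text{ occurs for every rectangle in }\Lambda_m\big)\Big)^{ab/m^2}.
\]
This is a continuous function of $s$.

\begin{lemma}\label{lem:chess}
Let $\nu=(\P_N^\per)^{\otimes2}$ with $N\ge2m$, or $\nu=\mu\otimes\mu'$ with $\mu,\mu'\in\mathcal G(s)$. Then for every finite set $S$ of distinct rectangles,
\[
\nu\Big(\bigcap_{t\in S}\theta_tE_t\Big)\le\prod_{t\in S}\|E_t\|_m.
\]
\end{lemma}

\begin{proof}
On the torus this follows from \eqref{eq:chess} and \eqref{eq:product}. In infinite volume we use the method of multiple reflections \cite[Chapter 10]{GJ}. For local functions $X,Y$ of the right half-plane set $\langle X,Y\rangle:=\nu(\theta X\cdot Y)$, where $\theta$ is the reflection in the vertical axis. This form is symmetric and non-negative.

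For a local event $F$ in the strip $[0,a]\times\mathbb R$, let $\mathsf T_FX$ be $\mathbf 1_F$ times the translate of $X$ by $(a,0)$. The adjoint of $\mathsf T_F$ is $\mathsf T_{F^*}$, where $F^*$ is the mirror image of $F$ in the strip. For $j$ a power of $2$, repeated use of Cauchy--Schwarz gives
\[
\langle\mathsf T_FX,\mathsf T_FX\rangle\le\langle X,X\rangle^{1-1/j}\big\langle X,(\mathsf T_{F^*}\mathsf T_F)^jX\big\rangle^{1/j}.
\]
As $X$ is bounded, letting $j\to\infty$ shows that the norm of $\mathsf T_F$ is at most
\[
\rho(F):=\limsup_{j\to\infty}\nu\Big(\bigcap_{i=1}^j\theta_{(i,0)}F\Big)^{1/j}.
\]
Therefore $\nu(\bigcap_i\theta_{(i,0)}F_i)\le\prod_i\rho(F_i)$ for finitely many such events.

Apply this to the columns of $S$. Then apply its vertical analogue to each of the events appearing in $\rho(F_i)$. The result is the bound
\[
\prod_{t\in S}\limsup_{j\to\infty}\limsup_{j'\to\infty}\nu\Big(\bigcap_{t'\in[1,j]\times[1,j']}\theta_{t'}E_t\Big)^{1/(jj')}.
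\]
The array of $j\times j'$ rectangles contains $(1-o(1))jj'ab/m^2$ squares of the tiling by $\Lambda_m$. By \eqref{eq:product} for $\mu$ and $\mu'$, the factor indexed by $t$ is at most $\|E_t\|_m$.
\end{proof}

\section{The structure of faceted phases}\label{sec:facet}

In this section we prove Theorem~\ref{thm:facet}. We begin with a coarse-graining.

Let $n$ be a power of $2$. For a \emph{site} $z\in\Z^2$ put $S_z:=nz+[0,n]^2$. A \emph{domino} is the union of two such squares sharing a side. A domino is \emph{bad} if, for some $k$, its two long sides are joined within it both by a $(k+1)$-high path and by a $k$-low path. This event depends only on the gradients of $f$ and $g$. A site $z$ is \emph{good} if none of the four dominoes containing $S_z$ is bad, and is bad otherwise. Sites are $*$-adjacent if their $\ell^\infty$-distance is $1$.

If a domino is not bad then there is an integer $k$, its \emph{level}, such that
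\begin{equation}\label{eq:level}
\text{its short sides are joined by a path with $D^-\ge k$ and by a path with $D^+\le k$.}
\end{equation}
Indeed, let $k$ be maximal such that the first path exists. By duality in the triangulation $\T$, a $k$-low path joins the long sides. Then no $(k+1)$-high path does, and duality gives the second path.

If a horizontal and a vertical domino share a square then each path of the one meets each path of the other. As $D^-\le D^+$, their levels agree. So the four dominoes at a good site $z$ have a common level, which we call the level of $z$, and adjacent good sites have the same level. On $S_z$, the function $D$ is within $Cn$ of this level.

The theorem follows from three lemmas. Each involves the bound
\begin{equation}\label{eq:sparse}
\nu(\text{all sites of $S$ are bad})\le\delta^{|S|}\quad\text{for every finite set of sites }S,
\end{equation}
where $\delta>0$ is a sufficiently small absolute constant, fixed from now on.

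\medskip
{\bf A facet makes bad sites rare.} This is where the reflection principle is used.

\begin{lemma}\label{lem:rare}
Suppose that $\tau(s_0)>0$. There are $n$, $N_0$ and an open neighborhood $\mathcal U$ of $s_0$ such that, for all $s\in\mathcal U$, the bound \eqref{eq:sparse} holds for $\nu=(\P_N^\per)^{\otimes2}$ with $N\ge N_0$ and for $\nu=\mu\otimes\mu'$ with $\mu,\mu'\in\mathcal G(s)$.
\end{lemma}

{\bf Locking of two surfaces.} When bad sites are rare, two independent surfaces stay close to an \emph{integer} shift of one another.

\begin{lemma}\label{lem:lock}
Let $\mu,\mu'\in\mathcal G(s)$ and suppose that $\nu=\mu\otimes\mu'$ satisfies \eqref{eq:sparse}. There is a random integer $\kappa$, with $D-\kappa$ determined by the gradients of $f$ and $g$, for which the following hold with $C,c$ depending only on $n$.
\begin{enumerate}
\item[(i)] $\nu(|D_v-\kappa|\ge r)\le Ce^{-cr}$.
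\item[(ii)] The probability that a cluster of level $\kappa$ meets $B(v,r)$ and leaves $B(v,2r)$ is at most $Ce^{-cr}$.
\item[(iii)] Swapping at level $\kappa$ on the clusters which meet a given finite set leaves $\kappa$ unchanged and preserves the joint law of the gradients and the bonds.
\end{enumerate}
\end{lemma}

{\bf Recovering the facet.} The last lemma is a converse to the first.

\begin{lemma}\label{lem:converse}
If, for some $n$, the bound \eqref{eq:sparse} holds for $\nu=(\P_N^\per)^{\otimes2}$ for all large $N$, then $\tau(s)>0$.
\end{lemma}

We deduce the theorem first and prove the lemmas afterwards.

\medskip
{\bf Proof of Theorem~\ref{thm:facet}.} Let $s_j\to s$ with $\tau(s_j)>\lambda$. For every $\varepsilon>0$, the face weights at $s_j$ are eventually at least $1-\varepsilon$ times those at $s$. Also, $p_s(0)$ is an infimum of continuous functions of $s$. Hence
\[
p_s(\lambda)\le\liminf_jp_{s_j}(\lambda)=\liminf_jp_{s_j}(0)\le p_s(0),
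\]
so $\tau(s)\ge\lambda$. Thus $\tau$ is upper semicontinuous.

Now let $\tau(s_0)>0$ and take $n,\mathcal U$ from Lemma~\ref{lem:rare}. By Lemma~\ref{lem:converse}, $\tau>0$ on $\mathcal U$, so $\{\tau>0\}$ is open. Let $s\in\mathcal U$. In the rest of the proof constants may depend on $n$, but not on $s$.

Let $\mu,\mu'\in\mathcal G(s)$. Swapping on the clusters which meet a box exchanges the gradients of $f$ and $g$ in that box, so $\mu=\mu'$ by Lemma~\ref{lem:lock}(iii). Thus $\mathcal G(s)$ consists of one measure $\mu_s$, which is the limit of $\P_N^\per$. By \eqref{eq:closed}, $s\mapsto\mu_s$ is continuous on $\mathcal U$. From now on $\nu:=\mu_s\otimes\mu_s$.

Height differences have mean zero by symmetry. Hence $2\mu_s((h_u-h_v)^2)=\nu((D_u-D_v)^2)$, and (F1) follows from Lemma~\ref{lem:lock}(i). For $X,Y$ as in (F2),
\[
2\Cov_{\mu_s}(X,Y)=\nu\big((X(f)-X(g))(Y(f)-Y(g))\big).
\]
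If the clusters meeting $B(v,r)$ stay in $B(v,2r)$ then swapping on them reverses the sign of the integrand. So (F2) follows from parts (ii) and (iii) of the lemma.

In the same way, $(D_u-\kappa)(D_v-\kappa)$ integrates to zero on the event that $u$ and $v$ lie in different clusters. Its expectation is therefore exponentially small in $|u-v|$, and
\begin{equation}\label{eq:average}
\nu\big((\bar D_r-\kappa)^2\big)\le C/r^2.
\end{equation}
The same holds for averages over translates of $\Lambda_r$. The number $\chi_r(s):=\mu_s(e^{2\pi i\bar h_r})$ is real, by the symmetry $h\mapsto-h$. Since $\kappa$ is an integer, \eqref{eq:average} gives
\[
\chi_r(s)^2=\nu\big(\cos(2\pi\bar D_r)\big)\ge1-C/r^2.
\]
It also gives $2\mu_s((\bar h_{r+1}-\bar h_r)^2)=\nu((\bar D_{r+1}-\bar D_r)^2)\le C/r^2$, so that $|\chi_{r+1}(s)-\chi_r(s)|\le C/r$.

Hence there is an $r_0$, the same for all $s\in\mathcal U$, such that $\chi_r(s)$ is non-zero and of constant sign for $r\ge r_0$. Moreover $\chi_r(s)\to\pm1$. This proves (F3) with $\alpha\in\{0,\frac12\}$. The offset is determined by the sign of the continuous, non-vanishing function $\chi_{r_0}$, so it is locally constant.

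It remains to prove \eqref{eq:parity} when $\alpha=\frac12$. Fix $r$. Let $a_u$ be $h_u$ minus the average of $h$ over the translate of $\Lambda_r$ by the integer part of $u$. By \eqref{eq:average}, $h_u-h_v$ differs from $a_u-a_v$ by at most $C/r$ in $L^2$. Thus (F2) gives
\[
\limsup_{|u-v|\to\infty}\big|\mu_s\big((-1)^{h_u-h_v}\big)\big|\le\sup_u|\mu_s(e^{i\pi a_u})|^2+C/r.
\]
By symmetry $\mu_s(e^{i\pi a_u})=\mu_s(\cos\pi a_u)$, and $\mu_s(\cos^2\pi a_u)=\frac12(1+\chi_r(s))$. Letting $r\to\infty$ completes the proof.\qed

\subsection{Proof of Lemma~\ref{lem:rare}}

Fix $0<\lambda<\tau(s_0)$ and let $R=[0,n]\times[0,2n]$. Suppose that $R$ is bad, as witnessed by an integer $k$ and two paths. Record the four endpoints of the paths and the values of $D-k$ at the four corners of $R$. Since $D-k$ is positive at one endpoint and non-positive at another, the corner values are at most $Cn$ in absolute value. So the event that $R$ is bad is a union of at most $Cn^8$ events $E$, one for each possible record. We claim that, at the parameter $s_0$, each of them satisfies
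\begin{equation}\label{eq:norm}
\limsup_{m\to\infty}\|E\|_m\le e^{-\lambda n}.
\end{equation}

Suppose that $\theta_tE$ occurs for every rectangle in $\Lambda_m$. Neighboring rectangles prescribe the same values of $D-k$ at their common corners, so all of them use the same $k$. Add a constant to $g$ so that $k=0$. Horizontal neighbors prescribe the same endpoints on their common side, so the paths join up. Thus each of the $b:=m/(2n)$ bands of height $2n$ has a $1$-high crossing and a $0$-low crossing.

The $0$-low crossing of band $0$ meets each of the $m+1$ vertical lines of $\Z^2$ in a vertex with $-Cn\le D\le0$. Let $A$ consist of one such vertex from each line and let $\zeta:=D|_A$. There are at most $(Cn)^{2m+2}$ possibilities for $(A,\zeta)$, and we apply Lemma~\ref{lem:unfold} to each.

If $D=\zeta$ on $A$ and band $b-1$ has a $(b-1)$-high crossing, then $D$ increases by at least $b-Cn$ from the bottom to the top of each vertical line. For fixed $(A,\zeta)$, the gradients determine the pair $(f,g)$ up to a common constant. It follows that
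\begin{align*}
\P_m^{\otimes2}\Big(\bigcap_t\theta_tE\Big)
&\le(Cn)^{2m+2}\,\P_m^{\otimes2}\big(T(f)-T(g)\ge m(b-Cn)\big)\\
&\le(Cn)^{2m+2}\,e^{-\lambda m(b-Cn)}\,\big(\E_me^{\lambda T}\big)^2.
\end{align*}
As $\lambda<\tau(s_0)$, we have $\E_me^{\lambda T}=e^{o(m^2)}$. The right-hand side is thus $\exp(-\lambda m^2/(2n)+o(m^2))$, which proves \eqref{eq:norm}.

Put $\varepsilon:=(\delta/4)^8$. By \eqref{eq:norm} we may choose $n$, and then $m$, so that $\sum_E\|E\|_m<\varepsilon$ at $s_0$. By continuity, this holds on a neighborhood $\mathcal U$ of $s_0$. Put $N_0:=2m$.

The dominoes fall into four tilings, which are equivalent under the symmetries of $\nu$. By Lemma~\ref{lem:chess} and a union bound over the records, $j$ given dominoes from one tiling are all bad with probability at most $\varepsilon^j$. If all sites of $S$ are bad, select a bad domino at each of them. There are at most $4^{|S|}$ selections, and each contains at least $|S|/8$ distinct dominoes from one tiling. This gives \eqref{eq:sparse}.\qed

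\subsection{Proof of Lemma~\ref{lem:lock}}

There are at most $C^j$ $*$-connected sets of $j$ sites containing a given site. So, for $\delta$ small, \eqref{eq:sparse} and the Peierls argument show that there is almost surely a unique infinite connected component of good sites. They also show that, with probability at least $1-Ce^{-cr}$, this component contains a circuit whose squares surround $B(v,r)$ and lie in $B(v,2r)$. Here $C,c$ depend on $n$. Let $\kappa$ be the common level of the sites in this component. Part (i) follows, since $D$ is Lipschitz and is within $Cn$ of $\kappa$ on the circuit.

Along such a circuit, the paths in \eqref{eq:level} with $D^-\ge\kappa$ link up to form a closed path surrounding $B(v,r)$; two consecutive dominoes with the same direction are linked through a perpendicular domino at their common site. The same holds for the paths with $D^+\le\kappa$. By parts (i) and (ii) of Lemma~\ref{lem:planar}, a cluster with $D<\kappa$ cannot cross the first closed path and a cluster with $D>\kappa$ cannot cross the second. This proves (ii).

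A change of $(f,g)$ in a box affects finitely many sites, so $\kappa$ is determined by the configuration outside any box. Condition on the configuration outside the interior of a large box. By the Gibbs property and \eqref{eq:swap}, the law is preserved by performing the swap in (iii) when the clusters concerned lie in the interior of the box, and doing nothing otherwise. By (ii), the first case has probability tending to one as the box grows. This proves (iii).\qed

\subsection{Proof of Lemma~\ref{lem:converse}}

Let $m=Mn$ be a large power of $2$, and consider the $M\times M$ array of sites whose squares tile $\Lambda_m$. Let $\mathcal B$ consist of the sites on the border of the array, together with the bad sites joined to the border by $*$-paths of bad sites. This set is $*$-connected and is determined by the gradients in $\Lambda_m$.

Consider a connected component of the complement of $\mathcal B$ in the array. Its sites which are $*$-adjacent to $\mathcal B$ are good. They also form a connected set, because the part of the outer $*$-boundary of a $*$-connected set which lies in one component of its complement is connected \cite{Tim}. Hence they have a common level.

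In a column of the array, the two ends of a maximal run of sites outside $\mathcal B$ therefore have the same level. So the increment of $D$ along a vertical line through that column is, in absolute value, at most $Cn$ times the number of sites of $\mathcal B$ in the column. Summing over the lines,
\begin{equation}\label{eq:tilt}
|T(f)-T(g)|\le Cn^2|\mathcal B|.
\end{equation}

Next, every event $E$ on pairs of gradient fields in $\Lambda_m$ satisfies
\begin{equation}\label{eq:boxtorus}
\P_m^{\otimes2}(E)\le\Gamma^{2m}\,\big[(\P^\per_{2m})^{\otimes2}(E)\big]^{1/4}.
\end{equation}
To see this, choose boundary gradients which carry at least a fraction $\Gamma^{-2m}$ of the weight of $E$. Any four configurations of $E$ with these boundary gradients can be reflected and glued into a configuration on the torus of side $2m$. The partition function of $\P^\per_{2m}$ is at most $Z_m^4$, and \eqref{eq:boxtorus} follows.

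By \eqref{eq:sparse} and \eqref{eq:boxtorus}, for $\delta$ small,
\[
\P_m^{\otimes2}(|\mathcal B|=j)\le\Gamma^{2m}\big(C^j\delta^{j-4M}\big)^{1/4}\le C^me^{-2j}.
\]
Thus $e^{|\mathcal B|}$ has expectation at most $C^m$. By \eqref{eq:tilt}, $(\E_me^{\lambda T})^2\le C^m$ for $\lambda=c/n^2$, whence $\tau(s)\ge c/n^2$.\qed

\section{The disordered flat phase}\label{sec:DOF}

In this section $G$ is the Lieb lattice and we prove Theorem~\ref{thm:main}. In view of Theorem~\ref{thm:facet}, only one parameter value needs to be analyzed.

\begin{lemma}\label{lem:zero}
At $K=0$ we have $\tau>0$ and the offset is $\frac12$.
\end{lemma}

{\bf Proof of Theorem~\ref{thm:main}.} At $K=\infty$ only constant functions have positive weight, so $\tau=\infty$ and the offset is $0$. By Lemma~\ref{lem:zero} and Theorem~\ref{thm:facet}, the zeros of $\tau$ form a non-empty compact subset of $(0,\infty)$. Let $K_1$ and $K_2$ be its minimum and maximum. The offset is constant on $[0,K_1)$ and on $(K_2,\infty]$, which gives (i) and (ii). Part (iii) holds because a non-negative upper semicontinuous function is continuous at its zeros.\qed

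\subsection{Proof of Lemma~\ref{lem:zero}}

At $K=0$ the measure $\P_m$ is uniform on the height functions with at most two values on each face.

\medskip
{\bf Contours.} Give each face $Q$ a \emph{label} $\ell(Q)\in\Z+\frac12$ such that $h\in\{\ell(Q)\pm\frac12\}$ on $Q$. If $h$ is constant on $Q$ there are two options, and we choose between them by an independent fair coin. We refer to the points of $\Z^2$ as \emph{corners} and to the unit segments joining them as \emph{sides}.

A side between two faces with different labels is a \emph{wall}. The two labels then differ by $1$, and $h$ is constant on the wall. Orient each wall so that the higher label is on its left. The four faces at a corner $v$ have labels $h_v\pm\frac12$, so $0$, $2$ or $4$ walls meet at $v$, and they are alternately incoming and outgoing.

Call the two pairs of sides $\{\text{north},\text{east}\}$ and $\{\text{south},\text{west}\}$ at a corner \emph{special}. Where two walls meet, join them. Where four meet, join them according to the special pairs. This splits the walls into oriented trails (walks repeating no side), called \emph{contours}. In $\Lambda_m$, each contour is closed or has both ends on the boundary. Negating $h$ and the labels merely reverses the orientation of each contour.

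The \emph{free vertices} of a trail $\gamma$ are the midpoints of its sides and the corners at which two consecutive sides of $\gamma$ form a non-special pair. Let $F(\gamma)$ be their number, counted with multiplicity. If $\gamma$ is a contour then exactly two walls meet at each of its free corners. In particular, the free vertices of a family of contours are all distinct.

A trail can be extended in at most three ways. The special one multiplies $2^{-F}$ by $\frac12$ and each of the other two multiplies it by $\frac14$, for a total of $1$. Four consecutive turns in the same direction would repeat a side, and each of the two such sequences has weight $(\frac12)^2(\frac14)^2$. Hence, summing over trails of length $j$ with a given first oriented side,
\begin{equation}\label{eq:trails}
\sum_\gamma2^{-F(\gamma)}\le\Big(\frac{31}{32}\Big)^{\lfloor(j-1)/4\rfloor}\le Ce^{-cj}.
\end{equation}

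{\bf Folding.} Let $\gamma_1,\dots,\gamma_q$ be trails in $\Lambda_m$ with no common sides, each closed or with both ends on the boundary. We claim that
\begin{equation}\label{eq:peierls}
\P_m(\gamma_1,\dots,\gamma_q\text{ are contours})\le\prod_{i=1}^q3\cdot2^{-F(\gamma_i)}.
\end{equation}
Fix signs $\epsilon(Q)=\pm1$ on the faces which change exactly across the sides of these trails. Let $h$ be such that the trails are contours for some choice of labels, and fix such a choice.

On each face $Q$, multiply the gradient of $h$ by $\epsilon(Q)$. This is consistent between neighboring faces, since the gradient vanishes along walls. We obtain a height function $h'$, with labels $\ell'$ given by
\[
\ell'(Q)-h'_v=\epsilon(Q)\,(\ell(Q)-h_v),\qquad v\in Q.
\]
As $Q$ runs over the faces containing a free vertex $v$, both factors on the right change sign exactly across the trail. So these faces have the same label $\ell'$. We may therefore choose any set of free vertices and switch $h'$ at each of them to the other value in $\{\ell'\pm\frac12\}$. This produces $2^{\sum_iF(\gamma_i)}$ admissible height functions, distinct modulo constants.

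Each of them arises from at most $3^q$ functions $h$. Indeed, $h'$ agrees with it off the trails and is constant on each trail, with at most three options for the constant, and $h'$ determines $h$. This proves \eqref{eq:peierls}. For a closed trail we can take $\epsilon=1$ near the boundary, so the bound also holds with the boundary heights fixed.

\medskip
{\bf The facet.} Let $\mathcal L_m$ be the total length of the contours of $\Lambda_m$ which end on the boundary. At most one of them starts at each boundary corner. By \eqref{eq:trails} and \eqref{eq:peierls}, for a small $\lambda>0$,
\begin{equation}\label{eq:length}
\E_me^{\lambda\mathcal L_m}\le\Big(1+C\sum_{j\ge1}e^{(\lambda-c)j}\Big)^{4m}\le C^m.
\end{equation}
In a column of faces, the difference between the top and bottom labels is the signed number of walls between them. Closed contours contribute zero to this number. Hence $|T(h)|\le\mathcal L_m+m$, and \eqref{eq:length} gives $\tau\ge\lambda>0$.

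\medskip
{\bf The offset.} Theorem~\ref{thm:facet} now provides a limit measure $\mu$. Together with the coins it is mixing, by (F2).

There are almost surely no infinite contours under $\mu$. Otherwise, by translation invariance, $\mathcal L_m$ would have mean of order $m^2$. But \eqref{eq:product} and \eqref{eq:length} show that $\mu(\mathcal L_m\ge\varepsilon m^2)\le C^me^{-\lambda\varepsilon m^2}$ for every $\varepsilon>0$.

Let $w_\gamma(Q)$ be the winding number of a closed contour $\gamma$ around $Q$. If $\gamma$ has length $j$ then $|w_\gamma(Q)|\le j$, and $w_\gamma(Q)=0$ unless $\gamma$ lies within distance $j$ of $Q$. By the Gibbs property, \eqref{eq:peierls} holds for closed trails under $\mu$. So \eqref{eq:trails} shows that $\sum_\gamma|w_\gamma(Q)|$ is integrable.

Across any side, $\ell(Q)$ and $\sum_\gamma w_\gamma(Q)$ change by the same amount. Therefore
\[
\ell_*:=\ell(Q)-\sum_\gamma w_\gamma(Q)\in\Z+\tfrac12
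\]
does not depend on $Q$. The field $h-\ell_*$ is stationary and integrable. It changes sign when $h$ and the labels are negated, so it has mean zero. By the ergodic theorem $\bar h_r-\ell_*\to0$ almost surely. Hence $\mu(e^{2\pi i\bar h_r})\to-1$, and the offset is $\frac12$.\qed

\section{Discussion and open questions}\label{sec:discussion}

{\bf The square lattice.} The disordered flat phase is predicted on the square lattice for small $K$ and large $L$ \cite{dNR}. By Theorem~\ref{thm:facet}, it would suffice to prove Lemma~\ref{lem:zero} there at the single point $(K,L)=(0,\infty)$. This would give the phase, and a zero of $\tau$, for all large $L$. Our contour estimate fails at that point: without midpoints, the three extensions of a trail have total weight $2$ instead of $1$. The weight of a constant path then resembles that of an open path in site percolation with parameter $\frac12$, which is not far below the critical value.

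\medskip
{\bf Fluctuations at the transition.} Theorem~\ref{thm:main} detects preroughening through the step free energy. The height variance is predicted to diverge logarithmically at the transition. We have not proved this, nor excluded a latent heat at a zero of $\tau$. A dichotomy like that of \cite{Lam}, valid for the non-planar interaction \eqref{eq:energy}, is a natural route.

\medskip
{\bf A single transition point.} We expect that $K_1=K_2$, but our argument allows for an interval of rough surfaces between the two flat phases. The usual proofs of sharpness rest on monotonicity in the temperature, which Theorem~\ref{thm:main} shows to fail for the step free energy.

\begin{thebibliography}{99}
\bibitem{ADG} Y. Aoun, M. Dober and A. Glazman, \emph{Phase diagram of the Ashkin--Teller model}, Comm. Math. Phys. 405 (2024).
\bibitem{BK} P. J. M. Bastiaansen and H. J. F. Knops, \emph{Roughening and preroughening in the six vertex model with an extended range of interaction}, arXiv:cond-mat/9507014.
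\bibitem{vdB} J. van den Berg, \emph{A uniqueness condition for Gibbs measures, with application to the 2-dimensional Ising antiferromagnet}, Comm. Math. Phys. 152 (1993).
\bibitem{BiK} M. Biskup and R. Koteck\'y, \emph{Phase coexistence of gradient Gibbs states}, Probab. Theory Related Fields 139 (2007).
\bibitem{CP} O. Cohen-Alloro and R. Peled, \emph{Rarity of extremal edges in random surfaces and other theoretical applications of cluster algorithms}, Ann. Appl. Probab. 30 (2020).
\bibitem{DL} T. Durand and P. Lammers, \emph{The BKT transition and surface tension differentiability}, arXiv:2605.28473.
\bibitem{ES} R. G. Edwards and A. D. Sokal, \emph{Generalization of the Fortuin--Kasteleyn--Swendsen--Wang representation and Monte Carlo algorithm}, Phys. Rev. D 38 (1988).
\bibitem{FILS} J. Fr\"ohlich, R. Israel, E. H. Lieb and B. Simon, \emph{Phase transitions and reflection positivity. I}, Comm. Math. Phys. 62 (1978).
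\bibitem{FS} J. Fr\"ohlich and T. Spencer, \emph{The Kosterlitz--Thouless transition in two-dimensional abelian spin systems and the Coulomb gas}, Comm. Math. Phys. 81 (1981).
\bibitem{GP} A. Glazman and R. Peled, \emph{On the transition between the disordered and antiferroelectric phases of the 6-vertex model}, Electron. J. Probab. 28 (2023).
\bibitem{GJ} J. Glimm and A. Jaffe, \emph{Quantum physics: a functional integral point of view}, 2nd ed., Springer, 1987.
\bibitem{HP} D. Hadas and R. Peled, \emph{Columnar order in random packings of $2\times2$ squares on the square lattice}, arXiv:2206.01276.
\bibitem{Lam} P. Lammers, \emph{A dichotomy theory for the height functions of the BKT transition}, arXiv:2211.14365.
\bibitem{dNR} M. den Nijs and K. Rommelse, \emph{Preroughening transitions in crystal surfaces and valence-bond phases in quantum spin chains}, Phys. Rev. B 40 (1989), 4709.
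\bibitem{Pel} R. Peled, \emph{High-dimensional Lipschitz functions are typically flat}, Ann. Probab. 45 (2017).
\bibitem{PW} A. Prasad and P. B. Weichman, \emph{Layering transitions, disordered flat phases, reconstruction, and roughening}, Phys. Rev. B 57 (1998).
\bibitem{PST} S. Prestipino, G. Santoro and E. Tosatti, \emph{Preroughening, diffusion, and growth of a fcc(111) surface}, Phys. Rev. Lett. 75 (1995), 4468.
\bibitem{PT} S. Prestipino and E. Tosatti, \emph{Variational theory of preroughening}, Phys. Rev. B 59 (1999), 3108.
\bibitem{RdN} K. Rommelse and M. den Nijs, \emph{Preroughening transitions in surfaces}, Phys. Rev. Lett. 59 (1987), 2578.
\bibitem{She} S. Sheffield, \emph{Random surfaces}, Ast\'erisque 304 (2005).
\bibitem{Tas} H. Tasaki, \emph{Topological phase transition and $\Z_2$ index for $S=1$ quantum spin chains}, Phys. Rev. Lett. 121 (2018), 140604.
\bibitem{Tim} \'A. Tim\'ar, \emph{Boundary-connectivity via graph theory}, Proc. Amer. Math. Soc. 141 (2013).
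\end{thebibliography}
\end{document}
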